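# Exact `c'-axis sum rule and the spin susceptibility of bipolaronic layers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a sum rule relating the interlayer conductivity of strongly paired layers to their spin susceptibility $\chi_s$. The sub-gap `c'-axis conductivity, integrated with the weight $(\omega/2T)\coth(\omega/2T)$, equals $\pi(edt_\perp/\mu_B)^2\chi_s$ times the Franck-Condon factor. The error is $\chi_s$ multiplied by the ratio of the in-plane couplings to the binding energy. It stays so down to arbitrarily low temperature, for any size of the layer and any state of the pair liquid. No quasiparticles or kinetic equation are assumed. The Alexandrov-Kabanov-Mott relation between anisotropy and susceptibility is recovered as a special case. A solvable example shows that its zero-frequency form can fail exponentially while the sum rule holds.

&nbsp;

The low-frequency `c'-axis conductivity and the spin susceptibility of underdoped cuprates fall together on cooling [1,2]. Zha, Cooper and Pines [3] described this by inserting a density of states taken from the Knight shift into a phenomenological tunneling formula. Alexandrov, Kabanov and Mott (AKM) [4] gave a microscopic reason. If the carriers are singlet bipolarons, the thermally excited polarons both carry the spin and dominate the interlayer current. With $x_h$ the doping, they found

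$$
\frac{\rho_c}{\rho_{ab}}\propto\frac{x_h}{\sqrt T\,\chi_s}. \tag{1}
$$

Their derivation assumes nondegenerate ideal gases, Boltzmann kinetics, a quasi one-dimensional polaron band, and a constant ratio of two differential conductivities, which is fitted. The later treatments known to us either keep the Boltzmann description [5] or rest on a scaling hypothesis [6].

At strong coupling one can instead count states, as is done for the spectral weight of doped Hubbard bands [7,8]. For thermally activated carriers, however, the weight in question is exponentially small and lies below every order of the expansion in the hopping. Grover [9] recently obtained rigorous bounds in this regime, using a world-line argument related to that of Ref. [10]. For an on-site attraction $U>2(1+\sqrt2)w$, where $w$ is the hopping times the coordination number, he showed that each unit of spin imbalance costs at least $[(U/2-w)^2-2w^2]^{1/2}$. Such a bound cannot establish a proportionality like Eq. (1), because any uncertainty in an activation energy is exponentiated as $T\to0$.

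In this letter we prove the proportionality, with its coefficient, without determining the activation energy. The world-line representation and its Hölder estimate are taken from Ref. [9]. The new step is a renewal argument which bounds the Zeeman response of every local observable by $\chi_s$ itself.

The physical picture is simple. To second order in the interlayer hopping $t_\perp$, moving an electron out of a pair into an empty site costs the binding energy $\Delta$. A thermal polaron has two cheaper ways to cross. It can hop to an empty site of the next layer, or it can take an electron from a pair there. The two probabilities add up to one at any pair density. The recoil of the pair liquid spreads these processes in frequency but does not change their total strength. The difficulty is to separate the real polarons from the far more numerous virtual ones.

For identical layers at spacing $d$, coupled only by a momentum-independent $t_\perp$, the Kubo formula at order $t_\perp^2$ is ($\hbar=k_B=1$, $\beta=1/T$)

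$$
\sigma_c(\omega)=\frac{2\pi e^2d^2t_\perp^2}{Nv_0}\sum_{{\bf k},\sigma}\int d\nu\,A_{\bf k}(\nu)A_{\bf k}(\nu+\omega)\frac{f(\nu)-f(\nu+\omega)}{\omega}. \tag{2}
$$

Here $A_{\bf k}$ is the exact electron spectral function of one layer, normalized to unity, $f$ is the Fermi function, $N$ is the number of sites in the layer and $v_0$ is the volume per site. With $Q=N_\uparrow-N_\downarrow$,

$$
\chi_s=\frac{\mu_B^2\,n_p}{Tv_0},\qquad n_p\equiv\frac{\langle Q^2\rangle}{N}. \tag{3}
$$

Let $J$ be an upper bound on the temperature and the in-plane couplings, let $\epsilon=J/\Delta$, and let $g$ be the dimensionless electron-phonon coupling. Fix a cutoff $\Omega=\theta\Delta$ with $0<\theta<1/8$. Under the conditions stated with Eq. (8) below, our result is

$$
\int_0^\Omega d\omega\,\frac{\omega}{2T}\coth\frac{\omega}{2T}\;\sigma_c(\omega)=\pi\left(\frac{edt_\perp}{\mu_B}\right)^2\chi_s\left[e^{-2g^2}+O(\epsilon)\right]. \tag{4}
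$$

A delta function at $\omega=0$ counts with half its weight. The term $O(\epsilon)$ is uniform in $T$ and $N$. The pair liquid may be classical, degenerate, superfluid or crystalline, and the polaron motion may be completely incoherent.

Let $S$ be the value of Eq. (4). Since $1\le z\coth z\le1+z$ for $z\ge0$,

$$
\frac{2T}{\Omega+2T}\,S\le\int_0^\Omega\sigma_c(\omega)\,d\omega\le S. \tag{5}
$$

For $\epsilon\ll e^{-2g^2}$ the sub-gap optical weight and $\chi_s$ therefore have exactly the same activation energy.

The proof also gives a dc statement. Suppose that the layer tunnels site by site into a metallic sheet with a flat density of states. Then at every $T\le J$ the zero-bias conductance obeys

$$
G\ge 2\left[e^{-g^2}-O(\epsilon)\right]G_0, \tag{6}
$$

where $G_0\propto\chi_s$ is the conductance of a free Fermi gas with the same susceptibility.

The dc anisotropy follows if one adds assumptions about the line shape. Suppose that Eq. (4) is exhausted by a Drude peak of width $1/\tau_c\ll T$, and that $\sigma_{ab}=4e^2n_b\tau_{ab}/m^{**}$ for bipolarons of density $n_b$ and mass $m^{**}$. Then

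$$
\frac{\rho_c}{\rho_{ab}}\simeq\frac{2\mu_B^2\,n_b}{m^{**}d^2t_\perp^2e^{-2g^2}}\,\frac{\tau_{ab}}{\tau_c}\,\frac1{\chi_s}. \tag{7}
$$

The assumptions of AKM correspond to $n_b\propto x_hT$ and, for power-law relaxation times, to $\tau_{ab}/\tau_c\propto T^{-3/2}$. Eq. (7) then reduces to Eq. (1). Thus the factor $1/\chi_s$ comes from a sum rule, whereas the power of $T$ depends on the scattering.

We now prove Eqs. (4) and (6). A layer is a square torus with the Hamiltonian

$$
H=H_{at}+W+V,\qquad H_{at}=\sum_x\left(\frac\Delta2\,q_x^2+\omega_0b_x^\dagger b_x\right), \tag{8}
$$

where $q_x=n_{x\uparrow}-n_{x\downarrow}$. The electron operator is $c_{x\sigma}=\tilde c_{x\sigma}X_x$, with $\tilde c_{x\sigma}$ the polaron operator and $X_x=\exp[g(b_x^\dagger-b_x)]$. We assume the following.

1. $W$ and $V$ are translation-invariant sums of Hermitian, number-conserving terms of norm at most $J$. Each has at most one term for every set of sites of diameter at most $r_0$, acting on the electrons and phonons of that set.
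2. Every term of $W$ commutes with the spin operator of every site.
3. Every term $V_{xy}$ of $V$ acts on two sites, commutes with their total spin, and changes the parity of both occupation numbers.
4. $T\le J\le\epsilon_0\Delta$ and $\omega_0\ge\Delta/4$.

The small constant $\epsilon_0$, the constants $C$ below and those implied by $O(\cdot)$ depend only on $r_0$ and $\theta$.

The Lang-Firsov transformation [11] brings the Hamiltonian of AKM, with dispersionless phonons and finite-range hopping and repulsion, to this form. Then $\Delta=2g^2\omega_0-U$, with $U$ now the on-site repulsion, and $V$ is the dressed hopping. The intersite repulsion and the chemical potential, measured from half the energy of a pair, belong to $W$. One may add a direct pair hopping to $W$, so that bipolarons are as light as polarons. The attractive Hubbard model is the case $g=0$.

The first part of the proof establishes that, for every bounded operator $B$ acting on a set $R$ of sites,

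$$
|\langle QB\rangle|\le C|R|^2\|B\|\,n_p, \tag{9}
$$

and that

$$
e^{-3\beta\Delta/4}\le n_p\le Ce^{-0.49\beta\Delta}. \tag{10}
$$

Only the part of $B$ commuting with $Q$ contributes, so we assume $[B,Q]=0$.

Let $Z={\rm Tr}\,e^{-\beta H}$. Expand ${\rm Tr}(QBe^{-\beta H})$ in powers of $V$, fixing all $q_x$ between the hopping events. The series converges absolutely at finite $N$. An event either moves a singly occupied site, or creates or destroys two of opposite spin. The singly occupied sites thus form nonbranching lines, which we orient forward in imaginary time for spin up and backward for spin down. A line is either closed or has both ends on $R$ at time $0\equiv\beta$. In each history $Q=\sum_\gamma w_\gamma$, where $w_\gamma$ is the net number of times that the line $\gamma$ crosses the time $\beta/2$.

Fix one line and resum the others. While the line occupies a set $A$, the system evolves with $\Pi_Ae^{-\tau H_A}$. Here $\Pi_A$ fixes the spins on $A$, and $H_A$ is $H$ without the terms of $V$ touching $A$. Each event of the line inserts a projected $V_{xy}$. Call the time-ordered product $O(\gamma)$.

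Closed lines drop out. A spin rotation by $\pi$ on $A$ commutes with $H_A$, and at time $0$ it commutes with $B$. At an event it may be extended to both sites, since it acts trivially where $q=0$, and it then leaves $V_{xy}$ invariant. Reversing a closed line therefore preserves its weight and changes the sign of $w_\gamma$.

Deleting all terms of $W$ and $V$ that touch $A$ changes $H$ and $H_A$ by at most $CJ|A|$, and decouples the electrons on $A$. Hence ${\rm Tr}(\Pi_Ae^{-\beta H_A})\le Ze^{-\beta\Delta_-|A|}$, with $\Delta_-=\Delta/2-CJ$. For a single site the same comparison gives the lower bound $\frac14Ze^{-\beta(\Delta/2+CJ)}$. Consider pieces of line that occupy a time interval of duration $a$, with $j$ events and total temporal length $\ell$. Hölder's inequality for the Schatten norms $\|\cdot\|_p$ gives

$$
\|O(\gamma)\|_{\beta/a}\le Z^{a/\beta}J^je^{-\Delta_-\ell}. \tag{11}
$$

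A line with a given starting point is specified by the bonds of its events and the directions and lengths of its $j+1$ segments. If the last length is fixed by the other data, summing and integrating over them gives, for any $\zeta>0$,

$$
\sum_{\gamma\ {\rm with}\ j\ {\rm events}}J^je^{-\zeta\ell}\le2\,(CJ/\zeta)^j. \tag{12}
$$

For $0<s\le\beta$, let $K_{yx}(s)$ be the sum of $O(\gamma)$ over the lines from $(x,0)$ to $(y,s)$ that stay inside the slab $0<\tau<s$. These are the blocks of an operator $K(s)$ on the direct sum over $x$ of the subspaces $q_x=1$. Reflection in time shows that $K(s)$ is self-adjoint. Define

$$
\|K\|_{(s)}=(NZ)^{-s/\beta}\|K\|_{\beta/s},\qquad \kappa(s)=e^{\lambda s}\|K(s)\|_{(s)}.
$$

The $N$ translates of one line fill one block in each row and column. Their sum therefore has $\|\cdot\|_{(s)}\le J^je^{-\Delta_-\ell}$.

We choose $\lambda$ so that $\sup_s\kappa(s)=2$. Such a choice exists with $0.49\Delta\le\lambda\le3\Delta/4$, because the supremum is continuous in $\lambda$ and crosses 2 in this interval:

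- At $\lambda=0.49\Delta$, use $\ell\ge s$ and Eq. (12) with $\zeta=\Delta_--\lambda$. This gives $\kappa(s)\le1+O(\epsilon)$ for all $s$.
- At $\lambda=3\Delta/4$, take $s=8/\Delta$. The straight lines give at least $e^2-O(\epsilon)$, by the single-site lower bound. The lines with events give $O(\epsilon)$.

Call a time a *cut* of a line if the line crosses it exactly once. A piece of duration $a$ that crosses every time at least twice has $\ell\ge2a$. For small $\epsilon$ it follows that

$$
e^{\lambda a-\Delta_-\ell}\le e^{-\Delta\ell/10}. \tag{13}
$$

We decompose lines at their cuts, as in the Ornstein-Zernike theory of self-avoiding walks [12]. Here the weights are operators and have no definite sign, so we work with norms.

Let $s+s'\le\beta$. The lines of $K(s+s')$ for which $s$ is a cut sum to $K(s')K(s)$. Any other line has a maximal interval $(s-a_1,s+a_2)$ without cuts. Its piece $\eta$ in this interval crosses each time at least three times, and the interval begins and ends at events of $\eta$. For fixed $\eta$ the two outer parts are unrestricted, and sum to $K(s-a_1)$ and $K(s'-a_2)$.

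Apply Hölder's inequality, $\kappa\le2$ and Eq. (13). The piece $\eta$ has $j\ge2$ events. Their times are specified by the $j-1$ inner lengths and the time of one event, which is within $\ell$ of $s$. Each of these $j$ integrations gives at most $C/\Delta$, so

$$
\|K(s+s')-K(s')K(s)\|_{(s+s')}\le C\epsilon\,e^{-\lambda(s+s')}. \tag{14}
$$

Self-adjointness gives $\|K(s)^2\|_{(2s)}=\|K(s)\|_{(s)}^2$. Hence $\kappa(s)^2\le2+C\epsilon$, and so $\kappa(s)\le3/2$, for $s\le\beta/2$. For $s>\beta/2$, Eq. (14) then gives $\kappa(s)\le\frac32\kappa(\beta/2)+C\epsilon$. The supremum of $\kappa$ is 2, so

$$
1\le\kappa(\beta/2)\le3/2. \tag{15}
$$

Return to the open lines with $w_\gamma\ne0$ in $\langle QB\rangle$. A line without cuts has $\ell\ge2\beta$, at least one event, and $|w_\gamma|\le\ell/\beta\le\Delta\ell$. By Eqs. (11)-(13), such lines contribute at most $C\epsilon|R|\|B\|e^{-\lambda\beta}$.

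A line with a cut has $w_\gamma=\pm1$, and the two signs obey the same bound by spin symmetry. Between its first and last cuts it is an arbitrary line of $K(\beta-a)$. The remainder $\eta$ occupies the complementary interval of duration $a$ around time $0$, and crosses each time in it at least three times. It consists of two lines attached to $R$. They end at the times of the earliest and the latest events of $\eta$, or at time $0$, so Eq. (12) applies to both.

Average over the $N$ translates of $B$ and $\eta$, and use Hölder's inequality on the direct sum. A given $\eta$ contributes at most $\|K(\beta-a)\|_{(\beta-a)}\|B\|J^je^{-\Delta_-\ell}$. By Eq. (13) this is at most $2e^{-\lambda\beta}\|B\|J^je^{-\Delta\ell/10}$. There are at most $(2|R|)^2$ choices of the attachment points, so

$$
|\langle QB\rangle|\le C|R|^2\|B\|e^{-\lambda\beta}. \tag{16}
$$

Now take $B=q_0$, for which $\langle QB\rangle=n_p$. The terms with $a=0$ give $2\,{\rm Tr}K(\beta)/NZ$. Every other term has an event in $\eta$ or has no cut, and they total $O(\epsilon)e^{-\lambda\beta}$. Eq. (14) replaces ${\rm Tr}K(\beta)$ by the positive quantity ${\rm Tr}K(\beta/2)^2$, whence

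$$
n_p=2\left[\kappa(\beta/2)^2+O(\epsilon)\right]e^{-\lambda\beta}. \tag{17}
$$

Eqs. (15)-(17) prove Eqs. (9) and (10).

The second part of the proof transfers Eq. (9) to real frequencies. Define $|B|_p=\inf\sum_r(1+r)^p\|B_r\|$, the infimum being over decompositions $B=\sum_rB_r$ with $B_r$ supported within distance $r$ of the origin. This norm is submultiplicative, and Eq. (9) gives

$$
|\langle QB\rangle|\le C|B|_4\,n_p. \tag{18}
$$

Let $Y(s)=e^{iHs}Ye^{-iHs}$, where $Y$ is supported within distance $r_0$ of the origin. The terms of $H_{at}$ preserve norms and supports and drop out in the interaction picture. The Lieb-Robinson bound [13] then says that restricting $W+V$ to a ball of radius $r$ changes $Y(s)$ by at most $C\|Y\|\min(1,e^{CJ|s|-r})$. Telescoping in $r$ gives the first of the bounds

$$
|Y(s)|_p\le C\|Y\|(1+\Delta|s|)^{p+1},\qquad |Y(s)-Y^{at}(s)|_p\le C\epsilon\|Y\|(1+\Delta|s|)^{p+2}, \tag{19}
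$$

which we need for $p\le6$. In the second bound $Y$ acts on the origin only, and $Y^{at}(s)$ evolves with $H_{at}$. It follows from the first by Duhamel's formula, since $[W+V,Y^{at}(s)]$ is local and has norm at most $CJ\|Y\|$.

For a smooth, compactly supported $\Phi$ write $\Phi(\nu,\nu')=\iint ds\,ds'\,\check\Phi(s,s')e^{-i\nu s-i\nu's'}$, and set

$$
[\Phi]=\iint ds\,ds'\,|\check\Phi(s,s')|\,(1+\Delta|s|+\Delta|s'|)^{14}.
$$

We use the same notation for functions of one variable. A fixed function of $\nu/\Delta$ and $\nu'/\Delta$ has $[\Phi]\le C$. If it is multiplied by $e^{\pm\beta\nu}$, $f$ or $1-f$, the bound is multiplied by the maximum of that factor on the support and by a fixed power of $\beta\Delta$. We denote constant multiples of such powers by ${\cal P}$. Since $\beta\Delta\ge1/\epsilon$, we have ${\cal P}e^{-\alpha\beta\Delta}=O(\epsilon)$ for any fixed $\alpha>0$.

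Let $|n\rangle$ be common eigenstates of $H$ and $Q$, with Gibbs weights $p_n$. Define $A^<_{\bf k}$, $A^>_{\bf k}$, $M^<_{\bf k}$ and $M^>_{\bf k}$ by summing

$$
|\langle m|c_{{\bf k}\uparrow}|n\rangle|^2\,\delta(\nu-E_n+E_m)
$$

over $m,n$ with the weights $p_n$, $p_m$, $p_nQ_n$ and $p_mQ_m$, respectively. Then $A^<=fA$ and $A^>=(1-f)A$. Because $Q_m=Q_n-1$ and $p_m=e^{\beta\nu}p_n$,

$$
A^<=M^<-e^{-\beta\nu}M^>,\qquad A^>=e^{\beta\nu}M^<-M^>. \tag{20}
$$

This identity expresses the thermal part of the spectrum through Zeeman responses, which Eq. (18) controls.

Let $\xi(\omega)$ be a fixed smooth even function of $\omega/\Delta$ that vanishes for $|\omega|\ge\Delta/8$, with $0\le\xi\le1$ and $\xi(0)=1$. Replace the sharp cutoff in Eq. (4) by $\xi$. By Eq. (2) the left side becomes $\pi e^2d^2t_\perp^2\beta I/v_0$, where

$$
I=\frac2N\sum_{\bf k}\iint d\nu\,d\nu'\,\xi(\nu'-\nu)A^<_{\bf k}(\nu)A^>_{\bf k}(\nu'). \tag{21}
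$$

We show that $I=n_p[e^{-2g^2}+O(\epsilon)]$. This suffices, because $\sigma_c\ge0$ and the sharp cutoff lies between two such functions $\xi$.

Choose a smooth $u(\nu)$ with $0\le u\le1$, equal to one on $[\Delta/50,2\Delta]$ and supported in $[\Delta/100,3\Delta]$. Let $I_\pm$ be given by Eq. (21) with $\xi$ replaced by $\Phi_\pm=\xi(\nu'-\nu)u(\pm\nu)u(\pm\nu')$. Fourier transformation gives, for any $\Phi$ and with spin up understood,

$$
\frac1N\sum_{\bf k}\iint\Phi\,M^<_{\bf k}(\nu)A_{\bf k}(\nu')=\iint\check\Phi(s,s')\sum_y\langle Qc_y^\dagger c_0(s)\rangle\,\langle\{c_y(s'),c_0^\dagger\}\rangle. \tag{22}
$$

The same formula holds for $M^>$, with $c_0(s)c_y^\dagger$ in the first average.

By Eq. (18) the first average is at most $Cn_p(1+|y|)^4|c_0(s)|_4$. Odd operators with disjoint supports anticommute, so

$$
\sum_y(1+|y|)^4|\langle\{c_y(s'),c_0^\dagger\}\rangle|\le C|c_0(s')|_6.
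$$

Thus Eq. (22) is at most $C[\Phi]n_p$ in modulus. By Eq. (19), replacing both time evolutions by atomic ones changes it by at most $C\epsilon[\Phi]n_p$.

In $I_+$ substitute Eq. (20) for $A^<$, and $(1-f)A$ for $A^>$. On the support of $\Phi_+$ both $e^{-\beta\nu}$ and $f(\nu')$ are at most $e^{-\beta\Delta/100}$. The terms containing them are therefore $O(\epsilon n_p)$. Only $y=0$ survives in the atomic expression, and

$$
I_+=2\iint\check\Phi_+(s,s')\,\langle Qc_0^\dagger c_0^{at}(s)\rangle\,\langle\{c_0^{at}(s'),c_0^\dagger\}\rangle+O(\epsilon n_p). \tag{23}
$$

The averages are still taken in the exact Gibbs state.

To evaluate them, let $F=\sum_{l\ge1}|l-1\rangle\langle l|$ lower the phonon number at the origin. Take a fixed bump $\varphi$ supported within $\Delta/8$ of $\omega_0$, with $\varphi(\omega_0)=1$, and put $F^\varphi=\int ds\,\check\varphi(s)F(s)$. Eq. (19) gives $|F-F^\varphi|_4\le C\epsilon$. For an on-site $B$, the relation $p_n=e^{-\beta\nu}p_m$ gives

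$$
\langle QBF^\varphi\rangle=\langle QF^{\varphi e^{-\beta\nu}}B\rangle,
$$

which is at most ${\cal P}e^{-\beta\Delta/8}\|B\|n_p$ in modulus. Hence $\langle QBF\rangle=O(\epsilon n_p)\|B\|$.

Now $F^\dagger F$ projects on the states with at least one phonon. The last estimate and its adjoint therefore allow us to replace $B$ in $\langle QB\rangle$ by its phonon-vacuum average, with error $O(\epsilon n_p)\|B\|$. The same argument without $Q$ gives error $O(\epsilon)\|B\|$ in $\langle B\rangle$. With $F=\tilde c_{0\sigma}(1-n_{0,-\sigma})$, whose atomic frequency is $\Delta/2$, it also gives $\langle q_0^2\rangle=O(\epsilon)$.

Let $P_0,P_\uparrow,P_\downarrow,P_2$ project on the four electronic states of the origin, and put $\pi_l=e^{-g^2}g^{2l}/l!$. Spin reversal gives $\langle QP_\uparrow\rangle=n_p/2$ and $\langle QP_2\rangle=0$. Therefore

$$
\begin{aligned}
\langle Qc_0^\dagger c_0^{at}(s)\rangle&=\frac{n_p}2\sum_l\pi_l\,e^{-i(\Delta/2-l\omega_0)s}+O(\epsilon n_p),\\
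\langle\{c_0^{at}(s'),c_0^\dagger\}\rangle&=\sum_l\pi_l\left[\langle P_0\rangle e^{-i(\Delta/2+l\omega_0)s'}+\langle P_2\rangle e^{i(\Delta/2+l\omega_0)s'}\right]+O(\epsilon).
\end{aligned} \tag{24}
$$

Because $\omega_0\ge\Delta/4$, the function $\Phi_+$ selects only the zero-phonon lines at $\nu=\nu'=\Delta/2$. So $I_+=n_p[\langle P_0\rangle e^{-2g^2}+O(\epsilon)]$.

The substitution $\tilde c\to\tilde c^\dagger$, $b\to-b$ maps the class of Hamiltonians (8) into itself. It exchanges $I_+$ with $I_-$ and $P_0$ with $P_2$. Since $\langle P_0+P_2\rangle=1-O(\epsilon)$,

$$
I_++I_-=n_p\left[e^{-2g^2}+O(\epsilon)\right]. \tag{25}
$$

It remains to bound $I-I_+-I_-$. Its kernel lies between 0 and 1. It vanishes unless $\nu>\Delta$, or $\nu'<-\Delta$, or $|\nu|,|\nu'|\le0.15\Delta$. The first two regions contribute at most $Ce^{-\beta\Delta}$, which is $O(\epsilon n_p)$ by Eq. (10).

For the central square take a bump $\psi\ge0$ equal to one on $[-0.15\Delta,0.15\Delta]$ and supported in $[-\Delta/6,\Delta/6]$. Put $h^<({\bf k})=\int\psi A^<_{\bf k}$ and $h^>({\bf k})=\int\psi A^>_{\bf k}$. By Eqs. (18)-(20), the averages of both over ${\bf k}$ are at most ${\cal P}\bar h$, where $\bar h=e^{\beta\Delta/6}n_p<1$.

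Since $h^>\ge0$, each of its Fourier coefficients $h_y$ is also at most ${\cal P}\bar h$ in modulus. Since $h^>=\int\psi(1-f)A_{\bf k}$, the anticommutator bound above gives $\sum_y(1+|y|)^4|h_y|\le{\cal P}$. Splitting the Fourier sum at $|y|=\bar h^{-1/6}$ yields $\max_{\bf k}h^>\le{\cal P}\bar h^{2/3}$. By Eq. (10), the central square contributes at most

$$
{\cal P}\bar h^{5/3}={\cal P}\,n_p\,e^{5\beta\Delta/18}\,n_p^{2/3}\le{\cal P}\,n_p\,e^{-\beta\Delta/25}=O(\epsilon n_p). \tag{26}
$$

This completes the proof of Eq. (4).

For the metallic sheet, $G/G_0=(2/n_p)\int f(1-f)A$, with $A$ the momentum average of $A_{\bf k}$. Insert $u(\nu)+u(-\nu)\le1$ in the integral. The first term is $\int u(1-f)A^<$. By Eqs. (18)-(20) and (24), it is at least $\frac12n_p[e^{-g^2}-O(\epsilon)]$. The second term obeys the same bound by the particle-hole substitution. This proves Eq. (6).

Finally, Eq. (4) cannot in general be sharpened to a statement about a zero-frequency peak. Take $g=0$, $V=0$ and

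$$
W=J_0\sum_xP_{2,x}-\frac{3J_0}2\sum_x\ \sum_{y\ {\rm next\ to}\ x}q_x^2P_{2,y}, \tag{27}
$$

with $J_0=J/2$, and let $T\to0$ on a fixed torus of side at least 3. The ground state is empty. The cheapest state with spin is a polaron surrounded by four pairs, so $n_p$ is of order $e^{-\beta(\Delta/2-2J_0)}$.

By Eq. (2), the weight of $\sigma_c$ in $|\omega|\le T$ is at most a constant times

$$
\frac\beta N\sum_{\bf k}\Big(\sum_{m,n}\sqrt{p_mp_n}\,|\langle m|c_{{\bf k}\uparrow}|n\rangle|^2\Big)^2.
$$

Two states connected by $c_x$ share the $l$ pairs adjacent to $x$, and one of them has a polaron at $x$. Hence $E_m+E_n\ge\Delta/2+2lJ_0-\frac32lJ_0\ge\Delta/2$. The weight in $|\omega|\le T$, divided by $\chi_s$, therefore vanishes at least as fast as $e^{-2J_0/T}$. The sum rule is carried instead by hops at frequencies of order $J_0$, in which the polaron leaves its cloud of pairs behind.

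In conclusion, the connection between `c'-axis transport and the spin susceptibility of strongly paired layers is a sum rule with a fixed coefficient, valid however small both quantities become. It determines the activation energy of the sub-gap weight and bounds the dc conductance into a metal. The dc anisotropy, Eq. (7), remains conditional on a narrow Drude peak, and the example (27) shows that such a condition cannot be dropped. The proof covers on-site pairs, dispersionless phonons and the leading order in $t_\perp$. It requires $J\ll\Delta$, with constants that we have not optimized. The parameters estimated by AKM for La$_{2-x}$Sr$_x$CuO$_4$ lie outside this range, so we make no comparison with the data. Since Eq. (4) contains no relaxation time, the temperature independence of the ratio of its two sides can be tested directly with optical and Knight-shift measurements.

&nbsp;

[1] C. C. Homes *et al.*, Phys. Rev. Lett. **71**, 1645 (1993).

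[2] K. Takenaka, K. Mizuhashi, H. Takagi and S. Uchida, Phys. Rev. B **50**, 6534 (1994).

[3] Y. Zha, S. L. Cooper and D. Pines, arXiv:cond-mat/9503044.

[4] A. S. Alexandrov, V. V. Kabanov and N. F. Mott, Phys. Rev. Lett. **77**, 4796 (1996); arXiv:cond-mat/9607098.

[5] A. S. Alexandrov, V. N. Zavaritsky and S. Dzhumanov, arXiv:cond-mat/0304152; A. S. Alexandrov, arXiv:cond-mat/0508769.

[6] Y. H. Su, H. G. Luo and T. Xiang, arXiv:cond-mat/0505480.

[7] A. B. Harris and R. V. Lange, Phys. Rev. **157**, 295 (1967).

[8] H. Eskes, M. B. J. Meinders and G. A. Sawatzky, Phys. Rev. Lett. **67**, 1035 (1991).

[9] T. Grover, arXiv:2612.19847.

[10] M. Aizenman, E. H. Lieb, R. Seiringer, J. P. Solovej and J. Yngvason, Phys. Rev. A **70**, 023612 (2004).

[11] I. G. Lang and Yu. A. Firsov, Sov. Phys. JETP **16**, 1301 (1963).

[12] J. T. Chayes and L. Chayes, Commun. Math. Phys. **105**, 221 (1986).

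[13] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972). For fermions and for unbounded on-site terms see B. Nachtergaele, R. Sims and A. Young, Contemp. Math. **717**, 93 (2018) and J. Math. Phys. **60**, 061101 (2019). Its use with time-filtered fermion operators follows M. B. Hastings, Phys. Rev. Lett. **93**, 126402 (2004).
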